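\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,times}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rh}{\hat{\mathbb{R}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\gt}{\mathit{gt}}
\newcommand{\gteq}{\mathit{ge}}
\newcommand{\eqi}{\mathit{eq}_{\infty}}
\newcommand{\eqn}{\mathit{eq}_{-\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSPACE}{\textsf{PSPACE}}

\title{\bf Optimal Closed Forms and the Complexity of\\ Real Equation Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A Real Equation System (RES) is a sequence of least and greatest fixed-point equations over the extended reals. Groote and Willemse proved that its fixed-points can be eliminated, but gave no bound on the size of the result. We determine this size. A RES of size $N$ with $k$ blocks of equal fixed-point symbols has a closed-form solution of size $2^{O(Nk)}$, and size $2^{\Omega(Nk)}$ is necessary, already with two free variables. Solving a RES is \PSPACE-complete, and complete for the $k$-th level of the polynomial hierarchy if there are $k$ blocks. Evaluating {\L}ukasiewicz $\mu$-terms is \PSPACE-complete as well. We also show that these terms define all monotone piecewise linear functions, as asked by Mio and Simpson.
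\end{abstract}

\section{Introduction}
Model checking the modal mu-calculus amounts to solving a boolean equation system \cite{Mader}. When formulas yield probabilities, durations or rewards, this role is taken over by the \emph{Real Equation Systems} (RESs) of Groote and Willemse \cite{GW}. Their variables range over $\R\cup\{-\infty,\infty\}$, and $\wedge$ and $\vee$ denote minimum and maximum. An example with free variables $A$ and $B$ is
\[
\begin{array}{l}
\mu X=(\frac12 X+A)\vee Y\vee 0,\\[2pt]
\nu Y=2Y\wedge(X+B).
\end{array}
\]
Here $X$ equals $2A\vee 0$ if $B\leq 0$, and $\infty$ otherwise. An expression that gives the solution in terms of the free variables is called a \emph{closed form}.

The main theorem of \cite{GW}, Theorem 4.1, removes the bound variable from the right-hand side of a single equation. Repeating this step yields closed forms for every RES. However, each step starts with a conversion to normal form that can be exponential, so the only evident bound for the whole procedure is a tower of exponentials. Better algorithms are asked for in \cite{GW}, and again in \cite{GdV}. This raises two questions: how large must closed forms be, and how hard is it to solve a RES?

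We answer both. Let $N$ be the size of a RES and $k$ its number of blocks, i.e., maximal runs of equations with the same fixed-point symbol.
\begin{itemize}
\item Every bound variable has a closed form of size $2^{O(Nk)}$ in the syntax of \cite{GW} (Theorem~\ref{tm:main}). It can be generated in polynomial space (Corollary~\ref{co:compute}).
\item This is optimal for every $k$, up to the constant in the exponent (Theorem~\ref{tm:lower}). In terms of $N$ alone the worst case is $2^{\Theta(N^2)}$.
\item Comparing a solution with a constant is \PSPACE-complete. For fixed $k$ it is $\Sigma^p_k$-complete or $\Pi^p_k$-complete, depending on the first symbol (Theorem~\ref{tm:complexity}).
\end{itemize}
The upper bounds come from eliminating a whole block at once. We split the fixed-points of the equations into $2^{O(N)}$ polyhedral cells. The key observation is that two cells which locally look like the solution cannot cross. Hence, comparisons between candidate solutions can be settled in advance, independently of the free variables.

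The closest earlier work concerns {\L}ukasiewicz $\mu$-terms, which can be viewed as RESs on $[0,1]$. Mio and Simpson \cite{MS} evaluate them in doubly exponential time via linear arithmetic. Kalorkoti \cite{Kal} gives a singly exponential algorithm and shows that the values have polynomial bit size. As noted in \cite{GW}, these algorithms do not transfer directly to RESs. We show that the problem for $\mu$-terms is \PSPACE-complete, and we answer the definability question of \cite[Section 2]{MS} (Theorem~\ref{tm:luk}).

Without alternation, least solutions can be found by strategy iteration \cite{GS}. Certificates for such solutions and their complexity are studied in \cite{MonS}. Deciding whether linear equations with minimum and maximum have \emph{some} real solution below a threshold is \textsf{NP}-complete \cite{CLSS}. Finding the least fixed-point of a monotone function given by a boolean circuit is \textsf{NP}-hard \cite[Section 2]{EPRY}, and our reduction reuses the idea of letting one variable run through all truth assignments. Our complexity results are thus mainly of interest for $k\geq2$ and for $\mu$-terms. The lower bound on closed forms uses two known tools: iterated folding maps, as in \cite{Tel}, and formula balancing, as in \cite{Brent}. All proofs are in Appendix~\ref{app}.

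\section{Expressions and envelopes}
Let $\Rh=\R\cup\{-\infty,\infty\}$. Vectors are ordered coordinatewise. The expressions of \cite{GW} are
\[
e::=X\mid d\mid c{\cdot}e\mid e+e\mid e\wedge e\mid e\vee e\mid e\Rightarrow e\diamond e\mid e\rightarrow e\diamond e\mid\eqi(e)\mid\eqn(e)
\]
with $X$ a variable, $d\in\Rh$ and $c\in\R_{>0}$. By convention $\infty+(-\infty)=\infty$. The \emph{tests} $\eqi(e)$, $\eqn(e)$, $\gt(e)$ and $\gteq(e)$ equal $\infty$ if, respectively, $e=\infty$, $e\neq-\infty$, $e>0$ and $e\geq0$. Otherwise they equal $-\infty$. The conditionals have the meaning
\begin{equation}\label{eq:cond}
e_1\Rightarrow e_2\diamond e_3=e_3\wedge(e_2\vee\gt(e_1)),\qquad
e_1\rightarrow e_2\diamond e_3=e_2\vee(e_3\wedge\gteq(e_1)).
\end{equation}
Conversely, $\gt(e)$ and $\gteq(e)$ abbreviate $e\Rightarrow-\infty\diamond\infty$ and $e\rightarrow-\infty\diamond\infty$. The \emph{size} of an expression is the number of nodes in its syntax tree. All constants hidden in $O$ and $\Omega$ are absolute.

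Every operator is monotone, so an expression cannot directly test an arbitrary linear inequality. We get around this using envelopes.

\begin{definition}
A non-empty set $C\subseteq\Rh^m\times\Rh^n$ is \emph{polyhedral} iff each coordinate is constantly $\infty$, constantly $-\infty$ or finite on $C$, and the finite coordinates range over the solutions of finitely many strict or weak linear inequalities. For $p\in\Rh^m$ its \emph{envelopes} are
\[
Z^\mu_C(p)=\bigwedge\{z\mid(q,z)\in C,\ q\geq p\},\qquad
Z^\nu_C(p)=\bigvee\{z\mid(q,z)\in C,\ q\leq p\}.
\]
Let $I^\mu_C(p)$ be $\infty$ if the first set is empty, and $-\infty$ otherwise. Let $I^\nu_C(p)$ be $-\infty$ if the second set is empty, and $\infty$ otherwise.
\end{definition}

\begin{lemma}\label{la:envelope}
Let $C$ be polyhedral with $r$ inequalities and let $\sigma\in\{\mu,\nu\}$. Then $I_C^\sigma$ and each coordinate of $Z_C^\sigma$ is denoted by an expression of size $2^{O(r+m)}$. It is built with $\wedge$ and $\vee$ from $\pm\infty$, $\eqi(p_a)$, $\eqn(p_a)$, affine expressions $\alpha{\cdot}p+\gamma$ with $\alpha\geq0$, and $\gt$ or $\gteq$ applied to such affine expressions. If the inequalities are rational, its constants have polynomial bit size.
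\end{lemma}

Call a function \emph{semilinear} iff its graph is a finite union of polyhedral sets.

\begin{theorem}\label{tm:expressive}
A function $\Rh^m\to\Rh$ is denoted by an expression iff it is monotone and semilinear.
\end{theorem}

\section{Real equation systems and their cells}
A RES $\E$ is a sequence of equations $\sigma X=e$, where $\sigma\in\{\mu,\nu\}$ and the left-hand sides are distinct variables. Its size $N$ is the total size of the right-hand sides. We collect the free variables, or \emph{parameters}, in a vector $p\in\Rh^m$ and the bound variables in $z\in\Rh^n$. The right-hand sides form a monotone map $f(p,z)$. The next definition applies to any monotone $f$.

\begin{definition}[\cite{GW}]
The \emph{solution} $s(p)$ is the empty vector if $n=0$. Otherwise, let $s'(p,x)$ be the solution of the last $n-1$ equations, with the first variable $x$ as an extra parameter. Let $x^*$ be the least or greatest fixed-point of $x\mapsto f_1(p,x,s'(p,x))$, according to the first symbol. Then $s(p)=(x^*,s'(p,x^*))$.
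\end{definition}

We use the following standard facts \cite{AN,Mader}. The solution satisfies $f(p,s(p))=s(p)$, and it is monotone in $p$ and in $f$. By Beki\v{c}'s principle, the definition may be applied to an initial run of equations with the same symbol at once, with $x$ a vector.

Let $\E_j$ consist of blocks $j,\ldots,k$, with the variables of the earlier blocks as extra parameters, and let $s_j$ be its solution. Write $\sigma_j$ and $f^j$ for the symbol and the right-hand sides of block $j$. If $\sigma_j=\mu$, Beki\v{c}'s principle says that
\begin{equation}\label{eq:bekic}
s_j(p)=(x^*,s_{j+1}(p,x^*))\quad\text{for the least $x^*$ with}\quad f^j(p,x^*,s_{j+1}(p,x^*))\leq x^*.
\end{equation}
For $\sigma_j=\nu$ one takes the greatest $x^*$ with the reverse inequality.

For $a\leq b$ in $\Rh^n$, let $s[a,b]$ be the solution of the \emph{clipped} system $(f\vee a)\wedge b$. It is monotone in $a$ and $b$, and it only depends on the values of $f$ for $a\leq z\leq b$.

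\begin{lemma}\label{la:clip}
If $a\leq s(p)\leq b$, then $s[a,b](p)=s(p)$.
\end{lemma}

Write $u=(p,z)$. A RES is \emph{flat} iff every right-hand side is a constant, $c{\cdot}u_a$, $u_a+u_b$, $u_a\wedge u_b$, $u_a\vee u_b$, or a test applied to some $u_a$. To make a RES flat, apply (\ref{eq:cond}), name every subexpression by a fresh variable, and append the defining equations to the last block. These equations are acyclic, so their solution is their unique fixed-point. Hence, the original variables keep their solutions, $k$ does not change, and the size remains $O(N)$. In the rest of this section and in the next, $\E$ is flat.

\begin{definition}
The \emph{type} of a point $u$ records
\begin{enumerate}
\item for each coordinate whether it is $-\infty$, finite or $\infty$,
\item for each right-hand side $u_a\wedge u_b$ or $u_a\vee u_b$ which of $<$, $=$, $>$ holds between $u_a$ and $u_b$, and
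\item for each right-hand side $\gt(u_a)$ or $\gteq(u_a)$ which of $<$, $=$, $>$ holds between $u_a$ and $0$.
\end{enumerate}
A \emph{cell} is a non-empty set consisting of all points $u=(p,z)$ of one type with $f(u)=z$.
\end{definition}

There are $2^{O(N)}$ cells. Once the type is fixed, each equation is either trivial or linear. So, cells are polyhedral with $O(N)$ inequalities.

All points of a cell have the same surroundings. For $u\in C$, let $\delta(u)$ be the minimum of $1$ and all non-zero finite numbers $|u_a-u_b|/2$ for the pairs in item 2. Add a real vector $h$ with $|h_i|\leq\delta(u)$ to the bound coordinates of $u$. Infinite coordinates do not move, and we put $h_a=0$ for parameters. If $z_i$ is finite, then $f_i$ is not a test and
\begin{equation}\label{eq:local}
f_i(u+h)=z_i+g_i(h),
\end{equation}
where $g_i(h)$ is $0$, $c{\cdot}h_a$, $h_a+h_b$, $h_a\wedge h_b$, $h_a\vee h_b$ or $h_a$. The last form arises for a minimum or maximum of unequal arguments. The function $g_i$ depends only on $C$.

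\begin{definition}
The \emph{local system} of $C$ has an equation $h_i=(g_i(h)\vee-1)\wedge1$ for each finite bound coordinate $i$, with the same order and symbols as in $\E$. The cell is \emph{stable} iff the solution of its local system is $0$.
\end{definition}

\begin{lemma}\label{la:stable}
\begin{enumerate}
\item The cell containing $(p,s(p))$ is stable.
\item If $u=(p,z)$ lies in a stable cell and $0<\delta\leq\delta(u)$, then $s[z-\delta,z](p)=z=s[z,z+\delta](p)$.
\item For $j<k$, every stable cell of $\E_j$ is contained in a stable cell of $\E_{j+1}$.
\end{enumerate}
\end{lemma}

The following lemma says that stable cells do not cross.

\begin{lemma}\label{la:cross}
Let $C$ and $D$ be stable cells of the same system. Consider all pairs $(p,w)\in D$, $(q,z)\in C$ with $p\leq q$. Either $w\leq z$ holds for all these pairs, or for none.
\end{lemma}

\section{Solving equation systems}\label{sec:solve}
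We write the points of $\E_j$ as $(p,x,z)$. Here $p$ holds the parameters of $\E_j$, $x$ is block $j$, and $z$ holds the later blocks. For a cell $C$ of $\E_j$ we abbreviate $I_C^{\sigma_j}$ and $Z_C^{\sigma_j}$ to $I_C$ and $Z_C$. The part of $Z_C$ that belongs to block $j$ is called $X_C$.

Suppose $\sigma_j=\mu$. A cell $C$ proposes $Z_C(p)$ as an upper bound for $s_j(p)$. This bound is correct unless the inner system $\E_{j+1}$ has a solution that exceeds it. Testing this directly would compare two monotone expressions, which the syntax does not allow. By Lemma~\ref{la:cross}, it is enough to know in which cell the inner solution lies.

\begin{definition}
Let $C$ and $D$ be stable cells of $\E_j$ and $\E_{j+1}$. If $\sigma_j=\mu$, then $D$ \emph{challenges} $C$ iff there are $(p,x,z)\in C$ and $(p',x',w)\in D$ with $(p',x')\leq(p,x)$ and $w\not\leq z$. For $\sigma_j=\nu$ both inequalities are reversed. Cells of $\E_k$ have no challengers. Define
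\begin{equation}\label{eq:B}
B_C(p)=\begin{cases}
I_C(p)\vee\bigvee_{D\text{ challenges }C}B_D(p,X_C(p))&\text{if }\sigma_j=\mu,\\[2pt]
I_C(p)\wedge\bigwedge_{D\text{ challenges }C}B_D(p,X_C(p))&\text{if }\sigma_j=\nu.
\end{cases}
\end{equation}
We call $C$ \emph{valid at} $p$ iff $B_C(p)=-\infty$ in case $\sigma_j=\mu$, and $B_C(p)=\infty$ in case $\sigma_j=\nu$.
\end{definition}

As the symbols alternate, $C$ is valid at $p$ exactly if the set defining $Z_C(p)$ is non-empty and no challenger of $C$ is valid at $(p,X_C(p))$.

\begin{lemma}\label{la:valid}
For every $j$ and $p$ the following holds.
\begin{enumerate}
\item If a stable cell $C$ of $\E_j$ is valid at $p$, then $s_j(p)\leq Z_C(p)$ in case $\sigma_j=\mu$, and $s_j(p)\geq Z_C(p)$ in case $\sigma_j=\nu$.
\item The cell $C$ containing $(p,s_j(p))$ is valid at $p$, and $Z_C(p)=s_j(p)$.
\end{enumerate}
\end{lemma}

Letting $C$ range over the stable cells of $\E$, we obtain the closed form
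\begin{equation}\label{eq:sol}
s(p)=\bigwedge_C\bigl(Z_C(p)\vee B_C(p)\bigr)\quad\text{if }\sigma_1=\mu,\qquad
s(p)=\bigvee_C\bigl(Z_C(p)\wedge B_C(p)\bigr)\quad\text{if }\sigma_1=\nu.
\end{equation}

\begin{theorem}\label{tm:main}
Let $\E$ be any RES of size $N$ with $k$ blocks. For every bound variable $X$ there is an expression of size $2^{O(Nk)}$ that contains only free variables of $\E$ and equals the solution of $X$ for all values of these variables in $\Rh$.
\end{theorem}

In \cite{GW}, $\E\equiv\E'$ means that the two systems have the same solution whenever the same equations for other variables are appended to both. Our bound also holds for this stronger equivalence. For a single equation, the following is \cite[Theorem 4.1]{GW} together with the size bound $2^{O(N)}$.

\begin{corollary}\label{co:triangular}
Every RES of size $N$ with $k$ blocks and bound variables $X_1,\ldots,X_n$ is $\equiv$-equivalent to a RES with the same left-hand sides, in which the $i$-th right-hand side has size $2^{O(Nk)}$ and contains none of $X_i,\ldots,X_n$.
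\end{corollary}

\section{A matching lower bound}
Along a line, an expression has only polynomially many pieces.

\begin{lemma}\label{la:pieces}
There is a constant $K$ with the following property. If the variables of an expression of size $s\geq2$ are replaced by real affine functions of $t$, then $\R$ can be split into at most $s^K$ intervals, possibly single points, on each of which the expression is affine in $t$, constantly $\infty$ or constantly $-\infty$.
\end{lemma}

We construct a RES of size $O(r+k)$ whose solution oscillates $2^{rk}$ times along a line. Consider the monotone map
\[
\varphi(a,b)=\bigl(2(a\vee b)-1,\ 2(a\wedge b)\bigr).
\]
It sends $(t,1-t)$ to $(t',1-t')$ with $t'=|2t-1|$. Computing $\varphi^r$ takes $O(r)$ equations. The idea is to let all $k$ blocks share these equations, so that together they compute $\varphi^{rk}$.

Let $\sigma_j=\mu$ for odd $j$ and $\sigma_j=\nu$ for even $j$, and put $o_j=(-1)^j(k+1-j)$. Below, $V_j$, $U_j$ and $Y_i$ are pairs of variables and the $S_j$ are single variables. Operators act on both components of a pair, and the pair $V_0$ is free. The system $\mathcal{R}_{r,k}$ starts with the equations
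\[
\sigma_jS_j=S_{j+1},\qquad\sigma_jV_j=Y_r-2^ro_j\qquad(j=1,\ldots,k).
\]
They are followed by these acyclic equations, all with symbol $\sigma_k$, where $V_k'$ is the first component of $V_k$:
\[
\begin{array}{l}
S_{k+1}=\gt(V_k'-\frac12),\qquad U_k=V_{k-1}+o_k,\\[4pt]
U_j=\begin{cases}(V_{j-1}+o_j)\vee(S_{j+1}\wedge U_{j+1})&\text{for odd }j<k,\\
(V_{j-1}+o_j)\wedge(S_{j+1}\vee U_{j+1})&\text{for even }j<k,\end{cases}\\[12pt]
Y_1=\varphi(U_1),\qquad Y_{i+1}=\varphi(Y_i)\quad\text{for }1\leq i<r.
\end{array}
\]
The $S_j$ select which block uses the shared equations. The offsets $o_j$ make this selection monotone.

\begin{theorem}\label{tm:lower}
For all $r,k\geq1$ the RES $\mathcal{R}_{r,k}$ has size $O(r+k)$, $k$ blocks and two free variables. Every closed form for $S_1$ has size at least $2^{rk/K}$.
\end{theorem}

Take $r$ proportional to $N$. For large $N$ and every $1\leq k\leq N$ this gives a RES of size at most $N$, with at most $k$ blocks, that requires a closed form of size $2^{\Omega(Nk)}$.

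\section{Relation to the {\L}ukasiewicz $\mu$-calculus}\label{sec:luk}
The $\mu$-terms of \cite{MS} are interpreted in $[0,1]$. With $q\in[0,1]$, their syntax is
\[
t::=x\mid q\mid q{\cdot}t\mid t\wedge t\mid t\vee t\mid t\oplus t\mid t\odot t\mid\mu x.t\mid\nu x.t,
\]
where $a\oplus b=(a+b)\wedge1$ and $a\odot b=(a+b-1)\vee0$. We write $t\ominus q$ for $t\odot(1-q)$.

A closed $\mu$-term becomes a RES of linear size by the standard translation of fixed-point formulas (see \cite{Mader} and \cite[Section 6]{GW}). Each binder, from left to right, yields one equation. Its right-hand side is the body, with inner fixed-point subterms replaced by their variables, with $\oplus$ and $\odot$ written out, and clipped to $[0,1]$. If the term starts with a binder, which we may assume, its value is the solution of the first variable.

Mio and Simpson show that every $\mu$-term denotes a monotone, possibly discontinuous, piecewise linear function, i.e., a monotone semilinear one. They ask whether the converse holds. Envelopes give the answer.

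\begin{theorem}\label{tm:luk}
Every monotone semilinear function $[0,1]^m\to[0,1]$ is denoted by a $\mu$-term. If its graph is given by rational inequalities, the term can be taken rational.
\end{theorem}

\section{The complexity of solving real equation systems}
In this section finite constants are rational and written in binary, and $L$ is the length of the input. The \emph{threshold problem} asks, for a RES without free variables, a bound variable $X$ and a constant $d$, whether the solution satisfies $X\leq d$.

\subsection{One quantifier per block}
Consider a flat RES without free variables, and write $u=(x^1,\ldots,x^k)$ for its blocks. Let $\Phi_0(u)$ be $X\leq d$ or $X<d$, and define
\[
\Phi_j(u)=\begin{cases}
\Phi_{j-1}(u)\text{ and }f^j(u)\leq x^j&\text{if }\sigma_j=\mu,\\
\Phi_{j-1}(u)\text{ or }f^j(u)\not\geq x^j&\text{if }\sigma_j=\nu.
\end{cases}
\]
Let $Q_j$ be $\exists$ if $\sigma_j=\mu$, and $\forall$ otherwise.

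\begin{lemma}\label{la:prenex}
The solution satisfies $\Phi_0$ iff $Q_1x^1\cdots Q_kx^k.\,\Phi_k(x^1,\ldots,x^k)$. This remains true if each $x^j$ only ranges over the vectors $X_C(x^1,\ldots,x^{j-1})$, for $C$ a cell of $\E_j$.
\end{lemma}

This formula has linear size, whereas the translation in \cite{MS} doubles at every fixed-point.

\subsection{Hardness}
A \emph{circuit} has one real input and is built from rational constants, addition, subtraction, minimum, maximum and multiplication by rational constants. It need not be monotone, and it may share subcircuits. Still, a $\mu$-term can test its sign.

\begin{lemma}\label{la:test}
Given a circuit $g$, one can construct in polynomial time a $\mu$-term $G(x)$ with only $\mu$-binders and a $\mu$-term $H(x)$ with only $\nu$-binders such that, for $x\in[\frac14,\frac34]$,
\[
g(x)\leq0\iff G(x)\leq x\iff H(x)\geq x.
\]
\end{lemma}

With these tests, a least fixed-point can search an interval for a witness of an existential quantifier. A greatest fixed-point can search for a counterexample to a universal one.

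\begin{theorem}\label{tm:complexity}
\begin{enumerate}
\item The threshold problem is \PSPACE-complete, both for RESs and for closed {\L}ukasiewicz $\mu$-terms.
\item For RESs with a fixed number $k\geq1$ of blocks it is $\Sigma_k^p$-complete if the first symbol is $\mu$, and $\Pi^p_k$-complete if it is $\nu$.
\item The solution has bit size $L^{O(1)}$, and can be computed in space $L^{O(1)}$ and time $2^{O(Nk)}L^{O(1)}$.
\end{enumerate}
The hardness results already hold without conditionals, tests and infinite constants.
\end{theorem}

\begin{corollary}\label{co:compute}
The closed forms of Theorem~\ref{tm:main} can be generated in working space $L^{O(1)}$ and time $2^{O(Nk)}L^{O(1)}$.
\end{corollary}

\section{Conclusions and outlook}
Eliminating the fixed-points from a RES costs size $2^{\Theta(Nk)}$ in the worst case, and each block adds one level of the polynomial hierarchy to the cost of solving it. So, unless $\textsf{P}=\PSPACE$, no polynomial algorithm can replace Gau\ss-elimination in general.

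Two matters are not settled here. The lower bound concerns expressions as trees, as in \cite{GW}, and says nothing about closed forms with shared subexpressions. Moreover, for systems without free variables we do not know whether the running time can be lowered from $2^{O(Nk)}L^{O(1)}$ to $2^{O(N)}L^{O(1)}$.

\appendix
\section{Proofs of the lemmas and theorems}\label{app}

\begin{proof}[\bf Proof of Lemma~\ref{la:envelope}]
We use Motzkin's transposition theorem \cite[Chapter 7]{Sch}. A system of rows $a_l{\cdot}v\leq b_l$ or $a_l{\cdot}v<b_l$ is solvable iff every $\lambda\geq0$ with $\sum\lambda_la_l=0$ satisfies $\sum\lambda_lb_l\geq0$, strictly so if $\lambda$ is positive on a strict row. It suffices to check the extreme rays of the cone of these $\lambda$. Different extreme rays have different supports. For rational data they have generators of polynomial bit size, by Cramer's rule.

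Let $\sigma=\mu$. Let $F$ be the set of indices $a$ for which $q_a$ is finite on $C$, and $G$ the set of those for which it is $-\infty$. Put
\[
o=\bigvee_{a\in F}\eqi(p_a)\vee\bigvee_{a\in G}\eqn(p_a).
\]
If $o=\infty$, no point of $C$ has $q\geq p$, and the expressions below correctly yield $\infty$. So, assume $o=-\infty$, and first assume that $p_a$ is finite for all $a\in F$.

Let $z_i$ be finite on $C$. Add the rows $-q_a\leq-p_a$ for $a\in F$ and the row $z_i\leq t$ to the inequalities of $C$. The cone does not depend on $p$ and $t$. Hence, solvability is equivalent to at most $2^{r+m+1}$ conditions $\alpha{\cdot}p+\gamma\leq\beta t$ or $\alpha{\cdot}p+\gamma<\beta t$, where $\alpha\geq0$ and $\beta\geq0$ are the multipliers of the added rows. The conditions with $\beta=0$ express solvability without the row $z_i\leq t$. Taking the infimum over $t$ gives
\[
I_C^\mu=o\vee\bigvee_{\beta=0}\tau(\alpha{\cdot}p+\gamma),\qquad
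(Z_C^\mu)_i=I^\mu_C\vee\bigvee_{\beta>0}\tfrac1\beta(\alpha{\cdot}p+\gamma).
\]
Here $\tau$ is $\gt$ for a weak and $\gteq$ for a strict condition, and summands with coefficient $0$ are omitted. If $z_i$ is infinite on $C$, then $(Z_C^\mu)_i=I^\mu_C\vee z_i$.

If some $p_a$ with $a\in F$ equal $-\infty$, replace them by $-M$ and let $M$ tend to infinity. The sets defining $Z^\mu_C$ increase to the set for $p$, and the expressions converge to their values at $p$. So, the formulas remain correct.

For $\sigma=\nu$, let $G$ consist of the indices with $q_a=\infty$ on $C$, and put $o=\bigwedge_{a\in F}\eqn(p_a)\wedge\bigwedge_{a\in G}\eqi(p_a)$. Use the rows $q_a\leq p_a$ and $z_i\geq t$. The conditions become $\alpha{\cdot}p+\gamma\geq\beta t$ or $\alpha{\cdot}p+\gamma>\beta t$, again with $\alpha,\beta\geq0$. The formulas are as above, with $\vee$ replaced by $\wedge$ and with $\gt$ and $\gteq$ exchanged. In both cases, a sum contains both $\infty$ and $-\infty$ only when $o$ already determines the result.
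\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tm:expressive}]
Every operator is monotone and semilinear. Both properties are preserved by composition, since projections of polyhedral sets are polyhedral.

Conversely, let the graph of a monotone function $h$ be the union of finitely many polyhedral sets $C$. Monotonicity gives $Z_C^\mu(p)\geq h(p)$, with equality if $(p,h(p))\in C$. So, $h=\bigwedge_CZ_C^\mu$, and Lemma~\ref{la:envelope} applies.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{la:clip}]
We show by induction on $n$ that $s(p)\leq b$ implies that $f\wedge b$ has solution $s(p)$ at $p$. The statement for $f\vee a$ is dual, and the lemma follows by applying one after the other.

Let $x^*$ be the first coordinate of $s(p)$. Let $s'$ and $\tilde s'$ be the solutions of the last $n-1$ equations of $f$ and of $f\wedge b$. Put
\[
F(x)=f_1(p,x,s'(p,x)),\qquad G(x)=f_1(p,x,\tilde s'(p,x))\wedge b_1.
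\]
Then $G\leq F$, so the selected fixed-point of $G$ is at most $x^*$.

For $x\leq x^*$ we have $s'(p,x)\leq s'(p,x^*)\leq(b_2,\ldots,b_n)$, and so $\tilde s'(p,x)=s'(p,x)$ by induction. Also $F(x)\leq F(x^*)=x^*\leq b_1$. Hence, $F$ and $G$ agree on $[-\infty,x^*]$. In this interval $x^*$ is their only fixed-point if the first symbol is $\mu$, and their greatest one if it is $\nu$. In both cases $G$ selects $x^*$, and $\tilde s'(p,x^*)=s'(p,x^*)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{la:stable}]
Let $u=(p,z)$ lie in a cell $C$ and let $0<\delta\leq\delta(u)$. In the system clipped to $[z-\delta,z+\delta]$ the infinite coordinates are constant. By (\ref{eq:local}) and the positive homogeneity of $g$, the substitution $z+\delta h$ turns the other equations into the local system. So, $C$ is stable iff $s[z-\delta,z+\delta](p)=z$.

Item 1 now follows from Lemma~\ref{la:clip}. Item 2 follows by applying that lemma to the clipped system.

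For item 3, the points of a cell $C$ of $\E_j$ satisfy the equations of $\E_{j+1}$ and have a single type for them. So, they lie in one cell $\hat C$ of $\E_{j+1}$. Its local system arises from that of $C$ by deleting block $j$ and setting the variables of this block to $0$. If the local system of $C$ has solution $0$, then by the definition of a solution so has that of $\hat C$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{la:cross}]
Join two such pairs by linear interpolation of the finite coordinates, with parameter $\lambda\in[0,1]$. Cells are convex and their infinite coordinates are constant. So, all intermediate pairs lie in $D\times C$ and satisfy $p\leq q$. The function $\delta(\cdot)$ is continuous and positive on each cell. Hence, a single $\delta>0$ can be used in Lemma~\ref{la:stable}(2) along the whole segment.

The set of $\lambda$ with $w\leq z$ is closed. It is also open. Indeed, near one of its points we have $w\leq z+\delta$ and $w-\delta\leq z$. Monotonicity in the parameters and in the clipping bounds then gives
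\[
w=s[w-\delta,w](p)\leq s[z,z+\delta](q)=z.
\]
So, this set is empty or all of $[0,1]$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{la:valid}]
We prove both items by downward induction on $j$. Let $\sigma_j=\mu$. The case $\sigma_j=\nu$ follows by reversing all inequalities. For $j=k$ the vectors $z$ and $w$ below are empty, and the steps involving $D$ are not needed.

\emph{Item 1.} Write $Z_C(p)=(\bar x,\bar z)$ and let $w=s_{j+1}(p,\bar x)$. By Lemma~\ref{la:stable}(1) and item 2 for $j+1$, the cell $D$ of $\E_{j+1}$ containing $(p,\bar x,w)$ is stable and valid at $(p,\bar x)$. As $C$ is valid at $p$, this cell does not challenge $C$.

Take any $(q,x,z)\in C$ with $q\geq p$. Then $(p,\bar x)\leq(q,x)$. Since $D$ does not challenge $C$, we have $w\leq z$. Therefore,
\[
f^j(p,\bar x,w)\leq f^j(q,x,z)=x.
\]
Taking infima over all these points yields $w\leq\bar z$ and $f^j(p,\bar x,w)\leq\bar x$. By (\ref{eq:bekic}) and monotonicity, $s_j(p)\leq(\bar x,w)\leq Z_C(p)$.

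\emph{Item 2.} Write $s_j(p)=(x,z)$. The cell $C$ containing $(p,x,z)$ is stable, the set defining $Z_C(p)$ is non-empty, and $Z_C(p)\leq(x,z)$.

Let $D$ be a stable cell of $\E_{j+1}$ that is valid at $(p,X_C(p))$. We show that it does not challenge $C$. As $\sigma_{j+1}=\nu$ and $B_D$ is monotone, $D$ is also valid at $(p,x)$. So, there is a point $(p',x',w)\in D$ with $(p',x')\leq(p,x)$. By item 1 for $j+1$,
\[
w\leq Z_D(p,x)\leq s_{j+1}(p,x)=z.
\]
By Lemma~\ref{la:stable}(3), $C$ lies in a stable cell $\hat C$ of $\E_{j+1}$. We have found one pair in $D\times\hat C$ with $(p',x')\leq(p,x)$ and $w\leq z$. By Lemma~\ref{la:cross}, all pairs with $(p',x')\leq(p,x)$ satisfy $w\leq z$. Hence, $D$ does not challenge $C$.

It follows that $C$ is valid at $p$. Item 1 now gives $s_j(p)\leq Z_C(p)\leq s_j(p)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tm:main}]
Make $\E$ flat. Equation (\ref{eq:sol}) follows from Lemmas~\ref{la:stable}(1) and~\ref{la:valid}. By Lemma~\ref{la:envelope} there is an $M=2^{O(N)}$ that bounds the number of cells of every $\E_j$, as well as the sizes of all $I_C$ and of all coordinates of $Z_C$.

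Let $b_j$ be the largest size of $B_C$ for a stable cell $C$ of $\E_j$. Substituting $X_C$ multiplies a size by at most $M$. So, (\ref{eq:B}) gives $b_k\leq M$ and
\[
b_j\leq M+M(Mb_{j+1}+1)\leq3M^2b_{j+1}.
\]
Hence, each coordinate of (\ref{eq:sol}) has size $M^{O(k)}=2^{O(Nk)}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{co:triangular}]
We use three facts from \cite[Lemma 3.4 and E1--E3]{GW}.
\begin{itemize}
\item Two equations $\sigma X=e$ and $\sigma X=e'$ that have the same solution for all parameters are $\equiv$-equivalent.
\item The relation $\equiv$ is preserved by adding equations in front or at the end.
\item Substituting the right-hand side of a later equation for its variable in an earlier equation preserves $\equiv$.
\end{itemize}
Let $T_i$ be the closed form from Theorem~\ref{tm:main} for $X_i$ in the system consisting of equations $i,\ldots,n$. Suppose that the right-hand sides $i+1,\ldots,n$ have already been replaced by $T_{i+1},\ldots,T_n$. Substitute $T_n,\ldots,T_{i+1}$, in this order, in equation $i$. By the definition of a solution, the resulting single equation has solution $T_i$. So, its right-hand side can be replaced by $T_i$.
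\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{la:pieces}]
By (\ref{eq:cond}) we may assume that all operators are unary or binary, at the cost of tripling the size. A \emph{context} is an expression with one hole $y$. Call a map $\Rh\to\Rh$ \emph{simple} iff it is one of the following, where $b\leq d$ and $\theta$ lie in $\Rh$:
\begin{itemize}
\item a \emph{clamp} $y\mapsto((cy+a)\vee b)\wedge d$, with $c>0$ and $a$ real;
\item a \emph{step}, which equals $b$ for $y<\theta$ and $d$ otherwise, or $b$ for $y\leq\theta$ and $d$ otherwise.
\end{itemize}
A context with a single operator and a fixed other argument is simple. For instance, $y+(-\infty)$ is a step with $\theta=\infty$.

Simple maps are closed under composition. A simple map $h$ after a step is a step with values $h(b)$ and $h(d)$. A step after a clamp is constant or a step with threshold $(\theta-a)/c$. A clamp $h$ after a clamp is a clamp with the composed affine part and bounds $h(b)$ and $h(d)$. In each case the new data are determined by a bounded number of comparisons.

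Call an expression \emph{regular} on an interval of values of $t$ iff it is affine in $t$ or constantly $\pm\infty$ there. Call a context regular on an interval iff it is a simple map of one fixed form there, with $c$ constant and with $a,b,d,\theta$ regular. Comparing two regular quantities splits an interval into at most three. Suppose two objects are regular on partitions into $P_1$ and $P_2$ intervals. Then applying an operator to them, composing contexts or filling a hole gives an object that needs $O(P_1+P_2)$ intervals.

Let $P(s)$ be the largest number of intervals needed for an expression or context with at most $s$ nodes, not counting the hole. Then $P(1)=O(1)$. Let $s\geq2$.
\begin{itemize}
\item In an expression with $s$ nodes, take a lowest node whose subtree has more than $s/2$ nodes. This writes the expression as $C[e_1\mathbin{\mathit{op}}e_2]$, where $C$, $e_1$ and $e_2$ each have at most $s/2$ nodes and $e_2$ may be absent. So, it needs $O(P(\lfloor s/2\rfloor))$ intervals.
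\item In a context with $s$ nodes, take the lowest such node on the path to the hole. This writes the context as $C_1[C_2\mathbin{\mathit{op}}e]$, where the contexts $C_1$ and $C_2$ have at most $s/2$ nodes. The expression $e$, if present, is covered by the previous case.
\end{itemize}
Thus, $P(s)=O(P(\lfloor s/2\rfloor))$, and $P$ is polynomially bounded.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tm:lower}]
Fix $t\in[0,1]$ and let $V_0=v_0=(t,1-t)$. Put $v_j=\varphi^{rj}(v_0)\in[0,1]^2$, and let $\omega=\gt(v_k'-\frac12)$, with $v_k'$ the first component of $v_k$. Let $\pi_j=-\infty$ for odd $j$ and $\pi_j=\infty$ for even $j$. We first show the following for $1\leq j\leq k$.
\begin{quote}
$(*)$ If the acyclic equations hold, $S_i=\pi_i$ for $i\leq j$, $V_i=v_i$ for $i<j$, and $S_{j+1}=\pi_j$, then $Y_r-2^ro_j=v_j$.
\end{quote}
From $S_{j+1}=\pi_j$ we get $U_j=v_{j-1}+o_j$. For odd $i<j$ we have $S_{i+1}=\infty$ and $o_i+1\leq o_j$. For even $i<j$ we have $S_{i+1}=-\infty$ and $o_i\geq o_j+1$. As all $v_i$ lie in $[0,1]^2$, it follows successively that $U_j=U_{j-1}=\cdots=U_1$. Since $\varphi(v+c)=\varphi(v)+2c$ for real $c$, we find $Y_r=v_j+2^ro_j$. This proves $(*)$.

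We now claim for $1\leq j\leq k+1$: if $S_i=\pi_i$ and $V_i=v_i$ for all $i<j$, then the solution of the remaining equations has $S_j=\omega$. This is clear for $j=k+1$. Let $j\leq k$ and assume the claim for $j+1$.
\begin{itemize}
\item Suppose $\omega=\pi_j$. At $(S_j,V_j)=(\pi_j,v_j)$ the later equations yield $S_{j+1}=\omega=\pi_j$. By $(*)$, this point is a fixed-point of the equations for $S_j$ and $V_j$, with the later equations solved. As $\pi_j$ is the bottom element for $\mu$ and the top element for $\nu$, the selected fixed-point has $S_j=\pi_j$.
\item Suppose the solution has $S_j=\pi_j$. Then $S_{j+1}=\pi_j$, and $(*)$ gives $V_j=v_j$. The claim for $j+1$ yields $\omega=S_{j+1}=\pi_j$.
\end{itemize}
Both $\omega$ and $S_j=S_{k+1}$ lie in $\{-\infty,\infty\}$, so they are equal. This proves the claim.

In particular, $S_1=\omega$. The $rk$-th iterate of $t\mapsto|2t-1|$ is alternately $1$ and $0$ at the points $t=i/2^{rk}$, for $0\leq i\leq2^{rk}$. So, $S_1$ is alternately $\infty$ and $-\infty$ at these points. By Lemma~\ref{la:pieces}, a closed form of size $s$ satisfies $s^K\geq2^{rk}$.
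\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tm:luk}]
As in the proof of Theorem~\ref{tm:expressive}, the function equals $\bigwedge_CZ_C^\mu$ on $[0,1]^m$. Write $\bar e=(e\vee0)\wedge1$. This operation leaves the function unchanged and commutes with $\wedge$ and $\vee$. So, it suffices to express $\bar e$ for the building blocks $e$ of Lemma~\ref{la:envelope}. The tests $\eqi(p_a)$ and $\eqn(p_a)$ are constant on the cube.

For $e=\alpha{\cdot}p+\gamma$, choose a positive integer $M\geq\sum_a\alpha_a+|\gamma|$ and let $t=\bigoplus_a(\alpha_a/M)p_a$. Depending on the sign of $\gamma$, the term $t\oplus(\gamma/M)$ or $t\ominus(|\gamma|/M)$ equals $(e/M)\vee0$. The $\oplus$-sum of $M$ copies of this term is $\bar e$.

Finally, we use the threshold terms of \cite{MS}: $\overline{\gt(e)}=\mu y.(y\oplus\bar e)$ and $\overline{\gteq(e)}=\nu y.(y\odot\overline{e+1})$. All steps preserve rationality.
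\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{la:prenex}]
By induction, $\Phi_{j-1}$ is preserved when $x^j,\ldots,x^k$ are decreased. Fix $p=(x^1,\ldots,x^{j-1})$ and let $x^*$ be block $j$ of $s_j(p)$. We show that
\[
\Phi_{j-1}(p,s_j(p))\iff Q_jx.\ \Phi_j(p,x,s_{j+1}(p,x))
\]
whenever $x$ ranges over a set that contains $x^*$. For $x=x^*$, the formula behind the quantifier is equivalent to the left-hand side, as $x^*$ is a fixed-point. This gives one implication for each symbol.

For the other implication, let $\sigma_j=\mu$. Any witness $x$ satisfies $x^*\leq x$ by (\ref{eq:bekic}). So, $s_j(p)\leq(x,s_{j+1}(p,x))$, and the left-hand side holds. Now let $\sigma_j=\nu$ and assume the left-hand side. Every $x$ with $f^j(p,x,s_{j+1}(p,x))\geq x$ satisfies $x\leq x^*$, so $\Phi_{j-1}(p,x,s_{j+1}(p,x))$ holds. Every other $x$ satisfies the second disjunct of $\Phi_j$.

By Lemma~\ref{la:valid}(2), $x^*$ is among the vectors $X_C(p)$. Applying the equivalence for $j=1,\ldots,k$ proves the lemma.
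\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{la:test}]
First convert $g$ into a circuit with gates $v_1,\ldots,v_s$, where $v_s$ is a positive multiple of $g$, $v_i=w_i/2$, and each $w_i$ has a form in the first column of the table below, with $a,b<i$. To do so, represent each original gate by a known positive multiple of it, and scale two arguments down to a common factor before combining them. The factors have polynomial bit size. For $x\in[\frac14,\frac34]$, all $|w_i|$ are at most $\frac14$.

We use variables $y_i^\pm$ with \emph{intended values} $x\pm v_i$. If the earlier variables have their intended values, the terms $E_i^\pm$ in the table equal $x\pm w_i$.
\[
\begin{array}{l|l|l}
w_i&E_i^+&E_i^-\\\hline
x-\frac12&(x\ominus\frac14)\oplus(x\ominus\frac14)&\frac12\\[2pt]
d\quad(0\leq d\leq\frac14)&x\oplus d&x\ominus d\\[2pt]
-v_a&y_a^-&y_a^+\\[2pt]
\frac12(v_a+v_b)&\frac12y_a^+\oplus\frac12y_b^+&\frac12y_a^-\oplus\frac12y_b^-\\[2pt]
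v_a\vee v_b&y_a^+\vee y_b^+&y_a^-\wedge y_b^-\\[2pt]
cv_a\quad(0\leq c\leq1)&cy_a^+\oplus(1-c)x&cy_a^-\oplus(1-c)x
\end{array}
\]
For $y=y_i^\pm$ and a term $T$, put $E=E_i^\pm$, $E'=E_i^\mp$ and
\[
\Lambda_y(T)=\tfrac14x\oplus\tfrac14E'\oplus\tfrac12\,\mu y.\bigl(\tfrac12E\oplus\tfrac12(x\vee T)\bigr).
\]
These are convex combinations, so $\oplus$ is ordinary addition here.

Assume that the earlier variables have their intended values, so that $E=x+w$ and $E'=x-w$ with $w=\pm w_i$. The intended value of $y$ is $y^\circ=x+w/2$. The body of the binder is always at least $y^\circ$, and it has $y^\circ$ as a fixed-point iff $T\leq x$ at $y=y^\circ$. So, its least fixed-point $y^*$ satisfies $y^*\geq y^\circ$, with equality iff $T\leq x$ at $y=y^\circ$. Moreover, $\Lambda_y(T)=x+\frac12(y^*-y^\circ)$. Hence, $\Lambda_y(T)\leq x$ iff $T\leq x$ at $y=y^\circ$.

Now take
\[
G=\Lambda_{y_1^+}(\Lambda_{y_1^-}(\cdots\Lambda_{y_s^+}(\Lambda_{y_s^-}(y_s^+))\cdots)).
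\]
It has polynomial size, as $T$ occurs only once in $\Lambda_y(T)$. Applying the above $2s$ times shows that $G\leq x$ iff $x+v_s\leq x$, i.e., iff $g(x)\leq0$.

For $H$, construct the term $G'$ for the circuit $x\mapsto g(1-x)$ and dualise it as in \cite{MS}. That is, exchange $\mu$ with $\nu$, $\wedge$ with $\vee$ and $\oplus$ with $\odot$, replace constants $q$ by $1-q$, and replace $q{\cdot}t$ by $q{\cdot}t\oplus(1-q)$. Then $H(x)=1-G'(1-x)$, which is as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tm:complexity}]
\emph{Upper bounds.} Make the system flat. A cell is named by its type, using $O(N)$ bits. Whether a type gives a cell, and the value $X_C(p)$ for a given $p$, can be computed by linear programming in polynomial time \cite{Sch}.

By Lemma~\ref{la:envelope}, each finite coordinate of $Z_C(p)$ is an affine function of the finite coordinates of $p$, with coefficients of bit size $L^{O(1)}$. So, if we keep a common denominator, passing from $p$ to $(p,X_C(p))$ adds $L^{O(1)}$ to the length of the numbers. After $k\leq L$ steps their length is still polynomial.

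Hence, Lemma~\ref{la:prenex} expresses $X\leq d$, and also $X<d$, by $k$ alternating quantifiers over strings of $O(N)$ bits, followed by a polynomial-time predicate. This gives membership of $\Sigma_k^p$ or $\Pi_k^p$. Depth-first evaluation takes space $L^{O(1)}$ and time $2^{O(Nk)}L^{O(1)}$.

By Lemma~\ref{la:valid}(2), the solution is one of the $2^{O(N)}$ constant vectors $Z_C$, which have polynomial bit size. The solution of $X$ is the least of their $X$-coordinates $d$ for which $X\leq d$ holds. This proves item 3. The upper bound for $\mu$-terms follows by the translation of Section~\ref{sec:luk}.

\emph{Lower bounds.} Take a quantified boolean formula with $k$ alternating blocks of $n\geq1$ variables each and matrix $\psi$. Deciding its truth is \PSPACE-complete. For fixed $k$ it is $\Sigma_k^p$-complete or $\Pi_k^p$-complete, according to the first quantifier \cite{Sto}.

Let $\eps_j=2^{-nj-2}$. A \emph{$j$-point} is a number $\frac12+\eps_jw$ with $w$ an integer and $0\leq w<2^{nj}$. The binary digits of $w$, most significant first, assign values to the first $j$ blocks. The point is called true iff the formula is true under this partial assignment. The \emph{children} of a $(j-1)$-point $u$ are the $j$-points $u+i\eps_j$ with $0\leq i<2^n$. They are exactly the $j$-points in $[u,u+\eps_{j-1})$, and also exactly those in $(u-\eps_j,u+\eps_{j-1}-\eps_j]$. Both intervals lie in $[\frac14,\frac34]$.

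A circuit recognises $j$-points as follows. Put $\rho_{nj}=(x-\frac12)/\eps_j$ and, for $i=nj-1,\ldots,0$,
\[
b_i=((\rho_{i+1}-2^i+1)\wedge1)\vee0,\qquad\rho_i=\rho_{i+1}-2^ib_i.
\]
Let $g_j=\rho_0\vee-\rho_0\vee\bigvee_i(b_i\wedge(1-b_i))$. Then $g_j(x)\leq0$ iff $x$ is a $j$-point, and in that case the $b_i$ are its digits. For $j=k$ we add the disjunct $1-\psi(b)$ if block $k$ is existential, and $\psi(b)$ if it is universal. Here $\psi$ is evaluated using $\wedge$, $\vee$ and $1-(\cdot)$. So, $g_k$ accepts only the true, respectively only the false, $k$-points. Let $G_j$ and $H_j$ be the terms of Lemma~\ref{la:test} for $g_j$.

Define terms $t_j$ with free variable $x_{j-1}$. For an existential and a universal block $j$, respectively,
\[
\begin{array}{l}
t_j=\mu x_j.\,\Bigl(\bigl(x_{j-1}\vee G_j(x_j)\vee(t_{j+1}\oplus\eps_{j+1})\bigr)\wedge(x_{j-1}\oplus\eps_{j-1})\Bigr),\\[5pt]
t_j=\nu x_j.\,\Bigl(\bigl((x_{j-1}\oplus(\eps_{j-1}-\eps_j))\wedge H_j(x_j)\wedge(t_{j+1}\ominus\eps_j)\bigr)\vee(x_{j-1}\ominus\eps_j)\Bigr).
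\end{array}
\]
For $j=k$ the operand containing $t_{k+1}$ is omitted. We show by downward induction that, for every $(j-1)$-point $u$:
\begin{itemize}
\item if block $j$ is existential, $t_j(u)\leq u+\eps_{j-1}-\eps_j$ if $u$ is true, and $t_j(u)=u+\eps_{j-1}$ if $u$ is false;
\item if block $j$ is universal, $t_j(u)=u-\eps_j$ if $u$ is true, and $t_j(u)\geq u$ if $u$ is false.
\end{itemize}
In the existential case, the body is at most $x$ for all $x\geq u+\eps_{j-1}$. For smaller $x$ it is at most $x$ iff $x\geq u$, $G_j(x)\leq x$ and $t_{j+1}(x)\oplus\eps_{j+1}\leq x$. By the induction hypothesis, or by the choice of $g_k$, this says that $x$ is a true child of $u$. So, $t_j(u)$ is the least true child, or $u+\eps_{j-1}$ if there is none.

In the universal case, the body is at least $x$ for all $x\leq u-\eps_j$. For larger $x$ it is at least $x$ iff $x\leq u+\eps_{j-1}-\eps_j$, $H_j(x)\geq x$ and $t_{j+1}(x)\ominus\eps_j\geq x$. This says that $x$ is a false child of $u$. So, $t_j(u)$ is the greatest false child, or $u-\eps_j$ if there is none. This completes the induction.

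The only $0$-point is $\frac12$. Hence, the formula is true iff $t_1(\frac12)\leq\frac34-\eps_1$ when it starts existentially, and iff $t_1(\frac12)\leq\frac12-\eps_1$ when it starts universally. The term $t_1$ is constructed in polynomial time. Read from left to right, the binder of $x_j$ is followed by those of $G_j$ or $H_j$, which have the same symbol, and then by those of $t_{j+1}$. So, its translation is a RES with exactly $k$ blocks, without conditionals, tests and infinite constants.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{co:compute}]
Enumerate cells by their types, and the extreme rays in Lemma~\ref{la:envelope} by their supports. Whether $D$ challenges $C$ is decided by one linear feasibility problem per coordinate. A cell is stable iff every variable of its local system satisfies $h_i\leq0$ and not $h_i<0$. The local system has size $O(N)$ and at most $k$ blocks, so the preceding proof decides this within the stated bounds.

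Print (\ref{eq:sol}) by unfolding (\ref{eq:B}) depth first, keeping a stack of at most $k$ cells. Whenever a variable of block $j$ is to be printed, recursively print the corresponding coordinate of $X_C$, where $C$ is the $j$-th cell on the stack. This takes polynomial space. There are $2^{O(Nk)}$ symbols, and each takes time $2^{O(Nk)}L^{O(1)}$.
\end{proof}

\end{document}
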